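\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\cost}{\operatorname{cost}}

\title{\Large Approximating the shortest splitting cycle\\ of a combinatorial surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed curve on a surface is splitting if it is simple and cuts the surface into two pieces, neither of which is a disk. Chambers, Colin de Verdi\`ere, Erickson, Lazarus and Whittlesey proved in 2006 that finding a shortest splitting cycle of a combinatorial surface is NP-hard, and asked whether it can be approximated. We give a deterministic polynomial-time algorithm with approximation ratio $72$. Neither the ratio nor the degree of the polynomial depends on the surface, which may be non-orientable and may have boundary.

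The main ingredient is an exchange argument that applies to fractional curves, that is, to solutions of a linear relaxation. Along the way, we obtain a $10$-approximation for the problem of enclosing prescribed faces of a plane graph by a weakly simple closed walk, with penalties for the other enclosed faces.
\end{abstract}

\section{Introduction}

There are two kinds of non-contractible simple closed curves on a surface: those that do not separate it, and those that do. Curves of the second kind are called \define{splitting}. On a combinatorial surface, a shortest non-contractible or non-separating cycle can be found in polynomial time~\cite{Tho,EH,CCE}. Splitting cycles are harder to find. Chambers, Colin de Verdi\`ere, Erickson, Lazarus and Whittlesey~\cite{CCELW} proved that computing a shortest one is NP-hard, and gave an exact algorithm that runs in $(g+b)^{O(g+b)}n\log n$ time on an orientable surface of complexity $n$ and genus $g$ with $b$ boundary components. As in their work, our cycles are closed walks that become simple after a small perturbation. If repeated vertices are forbidden, even deciding whether a splitting cycle exists is NP-complete~\cite{CCL}.

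Chambers et al.\ asked whether the shortest splitting cycle can be approximated. They suggested scanning the homotopy classes of simple cycles by increasing length, until one meets either a separating cycle or two cycles that cross an odd number of times. In the second case, a commutator is within a factor four of the optimum. However, this scan may visit exponentially many classes, as we show at the end of Section~\ref{sec:config}. Later work on related problems gave hardness proofs and exact parameterized algorithms~\cite{BCF,BCFLR}. To our knowledge, no polynomial-time algorithm with a non-trivial approximation guarantee was known. We answer the question positively.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with positive rational edge weights, cellularly embedded on a compact surface $S$ that admits a splitting cycle. A splitting cycle at most $72$ times as long as a shortest one can be computed in deterministic polynomial time.
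\end{theorem}

The surface is part of the input, and no assumption is made on its genus, boundary or orientability.

Our starting point is the method that Ebbens and Lazarus~\cite{EL} used to compute the second and third systoles, and whose roots lie in Thomassen's three-path condition~\cite{Tho}. One cuts two short curves at their crossings, recombines the pieces, and argues that one of the new curves is still short and still non-trivial. In our problem the curves to be recombined are themselves hard to compute, so we carry out the exchange in a linear relaxation, whose solutions we call \emph{fractional cuts}.

More precisely, we reduce the problem to a plane graph in which some faces are grouped into \emph{colors}. The curve must have a color on each side and may not separate two faces of the same color. The difficulty is to choose among the exponentially many bipartitions of the colors. The exchange argument gives the following statement, whose terms are defined in Sections~\ref{sec:frac} and~\ref{sec:exchange}.

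\begin{theorem}\label{thm:pendant}
Consider a rooted plane graph with at least two colors. If every two colors are separated by a compatible fractional cut of cost at most $\Lambda$, then some color is isolated from all the others by a compatible fractional cut of cost at most $8\Lambda$.
\end{theorem}

Hence, either a single color gives a good solution, or two colors can be merged without losing the optimum. This alternative is modeled on the contraction algorithms for minimum cuts and symmetric submodular functions~\cite{NI,Mat,SW,Que}. Those algorithms rely on submodularity. Here the requirement that the cut be one connected curve adds a Steiner tree to its cost, and Theorem~\ref{thm:pendant} takes the place of submodularity.

We also need to round fractional cuts, and our rounding has a second application. In the problem \textsc{Graph-Enclosure-with-Penalties} of Biedl, Colin de Verdi\`ere, Frati, Lubiw and Rote~\cite{BCFLR}, we are given a connected plane graph with positive edge weights, a non-empty set of required bounded faces, and a non-negative, possibly infinite, penalty for every other bounded face. We seek a weakly simple closed walk that encloses the required faces and minimizes its length plus the penalties of the enclosed faces. They solve this NP-hard problem in time exponential in the number of required faces and leave approximation algorithms for future work. For separating red from blue points in the Euclidean plane, an approximation scheme is known~\cite{AC}.

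\begin{theorem}\label{thm:enclosure}
\textsc{Graph-Enclosure-with-Penalties} with rational data has a deterministic polynomial-time $10$-approximation.
\end{theorem}

\paragraph*{Organization of paper.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:frac} introduces fractional cuts, shows how to round them, and proves Theorem~\ref{thm:enclosure}. Section~\ref{sec:exchange} contains the exchange argument and the proof of Theorem~\ref{thm:pendant}. In Section~\ref{sec:config} we analyze the splitting cycles through a given vertex and pass from surfaces to colored plane graphs. The algorithm is assembled in Section~\ref{sec:algo}, and Section~\ref{sec:discussion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Surfaces and curves.}
Throughout, $S$ is a compact connected surface and $G$ is a connected graph embedded in its interior. Loops and multiple edges are allowed. Each face is an open disk, or a disk perforated by one boundary component of $S$. Each edge $e$ has a positive rational weight $w(e)$. For any function $y$ on the edges and any set $A$ of edges, we write $y(A)=\sum_{e\in A}y(e)$. For a set $U$ of vertices, $\delta(U)$ is the set of edges with exactly one endpoint in $U$.

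For a connected subgraph $H$ of $G$, let $N(H)$ be its regular neighborhood, made of one disk per vertex and one band per edge. A \define{curve in $H$} is a simple closed curve $c$ in the interior of $N(H)$ that meets each band in finitely many lengthwise strands. The number of strands in the band of $e$ is the \define{multiplicity} $\mu_c(e)$, and the length of $c$ is $|c|=\sum_e w(e)\mu_c(e)$. We say that $c$ \define{uses} $e$ if $\mu_c(e)>0$, and \define{visits} a vertex if it meets its disk. A curve projects to a closed walk of the same length, and the walks obtained in this way are the \define{weakly simple} ones. A \define{splitting cycle} is a curve in $G$ that cuts $S$ into two components, neither of which is a disk.

The next lemma is a classical variant of Euler's theorem; see also~\cite{BCF}.

\begin{lemma}\label{lem:euler}
Let $K$ be a connected subgraph with at least one edge. Let $\mu:E(K)\to\{1,2\}$ have an even sum at every vertex, loops being counted twice. A curve in $K$ with multiplicities $\mu$ can be computed in polynomial time.
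\end{lemma}
\begin{proof}
Draw $\mu(e)$ strands in the band of each edge $e$, and join their ends in pairs by disjoint arcs in the vertex disks. This gives disjoint simple closed curves. If there is more than one, then some vertex disk meets two of them, because $K$ is connected. Two arcs of distinct curves then bound a common piece of that disk. Reconnecting them across this piece merges the two curves. We repeat until one curve is left.
\end{proof}

\paragraph{Colored plane graphs.}
Let $H$ be a connected graph embedded in the sphere. A curve $c$ in $H$ has two sides. We regard each face as a component of the complement of $N(H)$, so that it lies on one side of $c$. The two faces along an edge $e$ are on the same side if and only if $\mu_c(e)$ is even.

A \define{coloring} is a family of pairwise disjoint non-empty sets of faces, called \define{colors}. Some faces may have no color. A curve is \define{admissible} if every color lies entirely on one side of it and each side contains a color.

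\paragraph{Tree loops.}
Let $T$ be a shortest path tree of $G$ rooted at a vertex $o$. For an edge $e=uv$ outside $T$, the loop $T(e)$ follows $T$ from $o$ to $u$, traverses $e$, and returns along $T$ from $v$ to $o$; see~\cite{EW,EL}. We denote its length by $\ell(e)$. Since the two tree paths are shortest paths,
\begin{equation}\label{eq:treeloop}
|c|\ge \ell(e)\quad\text{for every curve $c$ that visits $o$ and uses $e$.}
\end{equation}

\paragraph{Linear programs and Steiner trees.}
We use two published results. First, a linear program can be solved in polynomial time if its feasible set is described by inequalities of polynomial bit size and has a polynomial-time separation oracle~\cite{GLS}. The second result bounds Steiner trees by their cut relaxation.

\begin{theorem}[\cite{AKR,GW}]\label{thm:steiner}
Given a connected graph with non-negative weights $w$ and a set of terminals, one can compute in polynomial time a tree containing the terminals with the following property. Its weight is at most $2\sum_e w(e)\xi(e)$ for every $\xi\ge0$ such that $\xi(\delta(U))\ge1$ whenever $U$ contains some but not all of the terminals.
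\end{theorem}

\section{Fractional cuts}\label{sec:frac}

In this section and the next, $H$ is a connected weighted graph embedded in the sphere, with edge set $E$, face set $F$ and a distinguished vertex $o$, the \define{root}.

\subsection{The relaxation.}

A \define{dual walk} $W$ is a closed walk in the dual graph of $H$. It visits faces and crosses edges of $H$. We write $y(W)$ for the sum of $y$ over the crossed edges, counted with multiplicity. Since we are on the sphere, $W$ crosses every closed walk of $H$ an even number of times. We may thus say that $W$ \define{encloses} a vertex $u$ if it crosses one, and hence every, path from $o$ to $u$ an odd number of times. Let $F(W)$ consist of the faces visited by $W$ and the faces incident to a vertex enclosed by $W$.

A \define{fractional cut} is a pair $(f,y)$ of functions $f:F\to[0,1]$ and $y:E\to\mathbb{R}_{\ge0}$ such that
\begin{equation}\label{eq:main}
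y(W)\ge 2\bigl(f(a)-f(b)\bigr)\quad\text{for every dual walk $W$ and all $a,b\in F(W)$.}
\end{equation}
Its cost is $\cost(y)=\sum_e w(e)y(e)$. Taking for $W$ the walk that crosses one edge back and forth, we get
\begin{equation}\label{eq:edge}
y(e)\ge|f(a)-f(b)|\quad\text{if $a,b$ are the two faces along $e$.}
\end{equation}
The following observation is immediate from~\eqref{eq:main}. It shows in particular that $(1-f,y)$ is a fractional cut.

\begin{lemma}\label{lem:lipschitz}
If $(f,y)$ is a fractional cut and $\psi:[0,1]\to[0,1]$ is $k$-Lipschitz, then $(\psi\circ f,ky)$ is a fractional cut.
\end{lemma}

We now check that curves through the root are fractional cuts, and that the relaxation can be solved.

\begin{lemma}\label{lem:valid}
Let $c$ be a curve in $H$ that visits $o$, and let $f$ be the indicator function of the faces on one side of $c$. Then $(f,\mu_c)$ is a fractional cut of cost $|c|$.
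\end{lemma}
\begin{proof}
Let $W$ be a dual walk. It ends on the side of $c$ where it starts, so $\mu_c(W)$ is even. It is therefore enough to prove that $f$ is constant on $F(W)$ when $\mu_c(W)=0$.

In this case $W$ crosses no edge used by $c$, so $f$ takes a single value $\varphi$ on the faces visited by $W$. Moreover, every vertex visited by $c$ is joined to $o$ by edges used by $c$, hence is not enclosed by $W$. Let $u$ be an enclosed vertex. Follow a path $u=u_0,u_1,\dots$ from $u$ to $o$, and let $u_ju_{j+1}$ be its first edge crossed by $W$. The vertices $u_0,\dots,u_j$ are all enclosed, so $c$ visits none of them. Thus $f$ is constant on the faces around each of them. Consecutive vertices share a face, and $u_j$ is incident to a face visited by $W$. It follows that $f=\varphi$ on all the faces around $u$.
\end{proof}

\begin{lemma}\label{lem:lp}
A linear function can be minimized in polynomial time over the fractional cuts that satisfy a given list of linear equations.
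\end{lemma}
\begin{proof}
We describe a separation oracle. After checking the equations and the bounds on $f$ and $y$, it suffices to find, for each pair of faces $a,b$, a dual walk $W$ with $a,b\in F(W)$ that minimizes $y(W)$.

Fix a path $P_a$ from $o$ to a vertex of $a$, and a path $P_b$ from $o$ to a vertex of $b$. If $W$ does not visit $a$, then it crosses no edge on the boundary of $a$, so it encloses all or none of the vertices of $a$. Hence $a\in F(W)$ if and only if $W$ visits $a$ or crosses $P_a$ an odd number of times. The same holds for $b$. These conditions depend on four bits that can be updated along $W$. An optimal $W$ is thus found by running Dijkstra's algorithm in a graph with $16|F|$ nodes, once for each starting face. This also shows that walks with at most $16|F|$ edges suffice in~\eqref{eq:main}, so the inequalities have polynomial bit size.
\end{proof}

\subsection{Rounding a fractional cut.}

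A fractional cut can be rounded once we know on which side each relevant face should lie. We take a level set of $f$ and connect its components by a Steiner tree.

\begin{lemma}\label{lem:round}
Let $R$ and $B$ be non-empty sets of faces, and let $(f,y)$ be a fractional cut with $f=1$ on $R$ and $f=0$ on $B$. One can compute in polynomial time a curve of length at most $9\cost(y)$ that has $R$ on one side and $B$ on the other.
\end{lemma}
\begin{proof}
For $\theta\in[1/3,2/3)$, let $E_\theta$ be the set of edges between a face with $f>\theta$ and a face with $f\le\theta$. By~\eqref{eq:edge}, we have $\int_{1/3}^{2/3}w(E_\theta)\,d\theta\le\cost(y)$. There are at most $|F|+1$ different sets $E_\theta$, so we can find a value of $\theta$ with $w(E_\theta)\le3\cost(y)$.

Every vertex has even degree in $E_\theta$, so we can partition $E_\theta$ into graph cycles without repeated vertices. Two faces are separated by an odd number of these cycles if and only if exactly one of them has $f>\theta$. We keep the cycles $D_1,\dots,D_q$ that have a face of $R\cup B$ on each side, and call $E'$ their union. The discarded cycles separate no two faces of $R\cup B$. Therefore:
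\begin{itemize}
\item[($*$)] two faces of $R\cup B$ are separated by an odd number of the $D_i$ if and only if one is in $R$ and the other is in $B$.
\end{itemize}
In particular $q\ge1$.

\begin{claim}\label{clm:moat}
If a set $U$ contains the vertices of some $D_i$ but not $o$, then $y(\delta(U))\ge2/3$.
\end{claim}
Let $A$ be the vertex set of the component of $H-U$ that contains $o$. Let $U'$ be the vertex set of the component of $H-A$ that contains $D_i$. Every edge leaving $U'$ ends in $A$, and every edge leaving $A$ ends in $U$, so $\delta(U')\subseteq\delta(U)$. The complement of $U'$ consists of $A$ and the other components of $H-A$, each of which is adjacent to $A$. Thus $U'$ and its complement both induce connected subgraphs. By planar duality, $\delta(U')$ is the set of edges crossed by a cycle $W$ of the dual graph, and $W$ encloses exactly the vertices of $U'$.

Let $\Delta$ be the closed disk bounded by $D_i$ that does not contain $o$. The set $A$ is disjoint from $\Delta$, since it induces a connected subgraph that contains $o$ and avoids $D_i$. Every vertex in $\Delta$ is joined to $D_i$ by a path in $\Delta$, hence belongs to $U'$. By the choice of $D_i$, the disk $\Delta$ contains a face $h\in R\cup B$, and we obtain $h\in F(W)$. The two faces $a,b$ along an edge of $D_i$ are also in $F(W)$, and we may name them so that $f(a)>\theta\ge f(b)$. If $f(h)=0$, then $f(a)-f(h)\ge1/3$. If $f(h)=1$, then $f(h)-f(b)\ge1/3$. In both cases~\eqref{eq:main} gives $y(\delta(U))\ge y(W)\ge2/3$, which proves the claim.

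Now contract the edges of $E'$, and take as terminals the images of $o$ and of the $D_i$. A cut that separates terminals has a side that avoids $o$ and contains the image of some $D_i$. By Claim~\ref{clm:moat}, the function $\xi=\frac32y$ satisfies the hypothesis of Theorem~\ref{thm:steiner}. We obtain a set $E''$ of edges, disjoint from $E'$, such that $E'\cup E''$ is connected and $w(E'')\le3\cost(y)$.

Apply Lemma~\ref{lem:euler} with multiplicity one on $E'$ and two on $E''$. The resulting curve has length $w(E')+2w(E'')\le9\cost(y)$. Its edges of odd multiplicity are those of $E'$, so by ($*$) it has $R$ on one side and $B$ on the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enclosure}]
Let $R$ be the set of required faces, and let $\pi(a)$ be the penalty of a face $a$. For each choice of the root, we use Lemma~\ref{lem:lp} to minimize $\cost(y)+\sum_a\pi(a)f(a)$, the sum being over the finite penalties. We impose $f=1$ on $R$, and $f=0$ on the outer face and on the faces of infinite penalty. By Lemma~\ref{lem:valid}, the minimum is at most the optimum of the problem when the root lies on an optimal walk.

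Let $B=\{a\mid f(a)\le1/10\}$. Apply Lemma~\ref{lem:lipschitz} with $\psi(r)=\max\{0,(10r-1)/9\}$, and then Lemma~\ref{lem:round}. We get a curve of length at most $9\cdot\frac{10}{9}\cost(y)=10\cost(y)$ that separates $R$ from $B$. The outer face is in $B$, so this curve encloses $R$, and every face it encloses has $f>1/10$. Its total penalty is thus at most $10\sum_a\pi(a)f(a)$. We return the best curve over all roots.
\end{proof}

\section{Exchanging fractional cuts}\label{sec:exchange}

We first describe the exchange for actual curves. Let $c$ and $c'$ be curves through the root, and let $X$ and $Y$ be the sets of faces on one side of $c$ and of $c'$, respectively. Cut $c$ at its crossings with $c'$. The pieces on the side of $Y$, together with $c'$, form a connected set that contains the boundary of $X\cap Y$. The other pieces, together with $c'$, do the same for $X\setminus Y$. Each piece of $c$ is used only once, so one of these two connected sets has length at most $|c|/2+|c'|$. Because of the factor $1/2$, this operation can be repeated without the lengths adding up. The next lemma is its fractional version.

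\begin{lemma}\label{lem:exchange}
Let $(f,y)$ and $(x,z)$ be fractional cuts. There are $y'$ and $y''$ such that $(fx,y')$ and $(f(1-x),y'')$ are fractional cuts and
\[\cost(y')+\cost(y'')\le\cost(y)+2\cost(z).\]
\end{lemma}
\begin{proof}
For an edge $e$, let $x^-(e)$ and $x^+(e)$ be the smaller and the larger value of $x$ on the two faces along $e$. Set
\[y'(e)=x^-(e)\,y(e)+z(e),\qquad y''(e)=\bigl(1-x^+(e)\bigr)\,y(e)+z(e).\]
Then $y'+y''\le y+2z$, which gives the bound on the costs.

Let $W$ be a dual walk and let $m$ be the minimum of $x$ on $F(W)$. Both faces along an edge crossed by $W$ belong to $F(W)$, so $y'(W)\ge m\,y(W)+z(W)$. For $a,b\in F(W)$ we have
\[f(a)x(a)-f(b)x(b)=m\bigl(f(a)-f(b)\bigr)+f(a)\bigl(x(a)-m\bigr)-f(b)\bigl(x(b)-m\bigr).\]
By~\eqref{eq:main} for $(f,y)$, the first term is at most $m\,y(W)/2$. The second term is at most $x(a)-m$, which is at most $z(W)/2$ by~\eqref{eq:main} for $(x,z)$. The subtracted term is non-negative. The left side is thus at most $y'(W)/2$, and $(fx,y')$ is a fractional cut. The same argument applied to $(1-x,z)$ shows that $(f(1-x),y'')$ is one too.
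\end{proof}

Suppose now that $H$ has a coloring with at least two colors. A fractional cut $(f,y)$ is \define{compatible} if $f$ is constant on every color $s$, and we then write $f(s)$ for this value. It \define{separates} $s$ from $t$ if $f(s)=1$ and $f(t)=0$. It \define{isolates} $s$ if it separates $s$ from every other color. Let $\kappa(s,t)$ be the least cost of a compatible fractional cut that separates $s$ from $t$, and let $\iota(s)$ be the least cost of one that isolates $s$. Both are finite, since $y=2$ satisfies~\eqref{eq:main} for any $f$, and both can be computed by Lemma~\ref{lem:lp}. Replacing $f$ by $1-f$ shows that $\kappa(s,t)=\kappa(t,s)$. In this notation, Theorem~\ref{thm:pendant} states that
\[\min_s\iota(s)\le8\max_{s\ne t}\kappa(s,t).\]

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
Let $\Lambda=\max_{s\ne t}\kappa(s,t)$. Call a compatible fractional cut \emph{light} if its cost is at most $4\Lambda$ and it takes the value $1$ on some color. The pair $f=1$, $y=0$ is light. Choose a light fractional cut $(f,y)$ that is positive on as few colors as possible, and let $s$ be a color with $f(s)=1$.

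\begin{claim}\label{clm:half}
Every color $t\ne s$ satisfies $f(t)<1/2$.
\end{claim}
Suppose that $f(t)\ge1/2$. Let $(x,z)$ be a compatible fractional cut of cost at most $\Lambda$ with $x(s)=1$ and $x(t)=0$. Lemma~\ref{lem:exchange} gives fractional cuts $(fx,y')$ and $(f(1-x),y'')$ whose costs add up to at most $6\Lambda$. Both are compatible, and both vanish wherever $f$ does. There are two cases.
\begin{itemize}
\item If $\cost(y')\le4\Lambda$, then $(fx,y')$ is light, since $fx$ equals $1$ on $s$. It vanishes on $t$.
\item Otherwise $\cost(y'')\le2\Lambda$. The function $f(1-x)$ is at least $1/2$ on $t$. By Lemma~\ref{lem:lipschitz}, the pair $(\min\{1,2f(1-x)\},2y'')$ is a fractional cut. It equals $1$ on $t$, so it is light. It vanishes on $s$.
\end{itemize}
In each case we have found a light fractional cut that is positive on fewer colors than $f$. This contradiction proves the claim.

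By Claim~\ref{clm:half} and Lemma~\ref{lem:lipschitz}, the pair $(\max\{0,2f-1\},2y)$ is a compatible fractional cut that isolates $s$. Its cost is at most $8\Lambda$.
\end{proof}

\section{Configurations of splitting cycles through a vertex}\label{sec:config}

We return to the surface $S$ and assume that it admits a splitting cycle. Fix a vertex $o$ of $G$ and a shortest path tree $T$ rooted at $o$. Sort the edges outside $T$ as $e_1,\dots,e_m$, by non-decreasing value of $\ell$, and let $H_i=T\cup\{e_1,\dots,e_i\}$. The neighborhood $N(H_0)$ is a disk. Let $k$ be the largest index such that $N(H_k)$ is planar, that is, homeomorphic to a sphere with holes, and put $H_o=H_k$.

A splitting cycle through $o$ either leaves $H_o$ or stays in it. In the first case, we use the commutator suggested in~\cite{CCELW}, which we can read off the tree.

\begin{lemma}\label{lem:handle}
If $k<m$, one can compute in polynomial time a splitting cycle of length at most $4|c|$ for every curve $c$ that visits $o$ and uses an edge outside $H_o$.
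\end{lemma}
\begin{proof}
The surface $N(H_{k+1})$ is obtained by attaching $k+1$ bands to the disk $N(T)$, and it is not planar. Hence either some band $e$ is twisted, or two untwisted bands $e,e'$ have interleaved ends on the boundary of $N(T)$. Let $K$ be the subgraph traced by $T(e)$ in the first case, and by $T(e)$ and $T(e')$ in the second. It consists of a subtree of $T$ and these one or two edges. Thus $N(K)$ is a M\"obius band or a torus with one hole.

Its boundary, pushed slightly inward, is a separating curve $\gamma$ of length $2w(K)\le4\ell(e_{k+1})$. One side of $\gamma$ is not a disk. If the other side were a disk, then $S$ would be the projective plane or the torus, and neither has a splitting cycle. So $\gamma$ is splitting. Finally, a curve $c$ as in the statement uses some $e_i$ with $i>k$, and~\eqref{eq:treeloop} gives $|c|\ge\ell(e_i)\ge\ell(e_{k+1})$.
\end{proof}

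For the second case, put $N=N(H_o)$. Filling each boundary component of $N$ with a disk turns $H_o$ into a graph embedded in the sphere, with one face per boundary component of $N$. Call \define{regions} the components of the closure of $S\setminus N$. To each region $Q$ that is not a disk we associate a color, made of the faces that correspond to the boundary components shared by $Q$ and $N$. The other faces have no color. This coloring can be computed in polynomial time, because a region is a disk exactly when its Euler characteristic is one.

\begin{lemma}\label{lem:colors}
A curve in $H_o$ is splitting in $S$ if and only if it is admissible for this coloring.
\end{lemma}
\begin{proof}
A curve $c$ in $H_o$ cuts $N$ into two connected pieces $N_1$ and $N_2$, one on each of its sides in the sphere. It separates $S$ if and only if no region is attached to both pieces. A region that is a disk is attached along a single boundary component. So $c$ separates $S$ if and only if every color lies on one side of $c$.

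Assume that this holds, and let $S_i$ be the union of $N_i$ and the regions attached to it. It remains to prove that $S_i$ is a disk if and only if the corresponding side of $c$ contains no color. If it contains no color, then $S_i$ is obtained by filling the holes of $N_i$ with disks, so it is a disk.

Conversely, suppose that $S_i$ is a disk and contains a region $Q$ that is not a disk. Then $Q$ is planar, so it has two distinct boundary components $\beta$ and $\beta'$. The only boundary component of $S_i$ is $c$, so both $\beta$ and $\beta'$ are shared with $N_i$. A path from $\beta$ to $\beta'$ in $Q$, followed by a path back in $N_i$, is a closed curve that crosses $\beta$ exactly once. This cannot happen in a disk.
\end{proof}

These colorings also explain why one cannot simply scan the homotopy classes by length. Draw on the sphere a star with $r\ge2$ edges and a small loop at each leaf, all of unit weight. Replace the $r$ faces inside the loops by a single sphere with $r$ holes, replace the outer face by a torus with one hole, and add very heavy edges to make the embedding cellular. A splitting cycle that avoids the heavy edges must go around all the loops, so it has length at least $3r$. The curves around the non-empty proper subsets of the loops are shorter. They represent $2^{r-1}-1$ distinct homology classes modulo two, none of them separates, and any two of them cross an even number of times.

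\section{Computing a short splitting cycle}\label{sec:algo}

We first solve the problem in a colored plane graph. The algorithm only rounds fractional cuts that isolate a color, as these take the values $0$ and $1$ on all the colored faces. The numbers $\kappa(s,t)$ serve only to decide which colors to merge.

\begin{lemma}\label{lem:contract}
Let $H$ be a connected weighted graph embedded in the sphere, with a root $o$ and at least two colors. One can compute in polynomial time an admissible curve of length at most $72|c|$ for every admissible curve $c$ that visits $o$.
\end{lemma}
\begin{proof}
As long as there are at least two colors, we perform the following round, where $\iota$ and $\kappa$ refer to the current coloring.
\begin{enumerate}
\item For each color $s$, compute a compatible fractional cut of cost $\iota(s)$ that isolates $s$. Apply Lemma~\ref{lem:round} with $R=s$ and with $B$ the union of the other colors, and record the resulting curve.
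\item Compute $\kappa(s,t)$ for all pairs of distinct colors. Choose a pair for which it is largest, and replace these two colors by their union.
\end{enumerate}
We return a shortest recorded curve. There are fewer than $|F|$ rounds, and each solves $O(|F|^2)$ linear programs, so the running time is polynomial. Every current color is a union of initial colors, so all the recorded curves are admissible for the initial coloring.

Let $c$ be an admissible curve that visits $o$. It has colors on both sides, and only one color is left at the end. Hence there is a first round in which the two merged colors $s,t$ lie on opposite sides of $c$. At the start of that round, every current color still lies on one side of $c$. By Lemma~\ref{lem:valid}, we have $\kappa(s,t)\le|c|$. Since the pair $s,t$ maximizes $\kappa$, Theorem~\ref{thm:pendant} provides a current color $s'$ with $\iota(s')\le8|c|$. The curve recorded for $s'$ in this round has length at most $9\iota(s')\le72|c|$.
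\end{proof}

We can now prove our main result.

\bigskip
\noindent{\sc Theorem~\ref{thm:main}.}
{\it Let $G$ be a graph with positive rational edge weights, cellularly embedded on a compact surface $S$ that admits a splitting cycle. A splitting cycle at most $72$ times as long as a shortest one can be computed in deterministic polynomial time.}

\begin{proof}
For every vertex $o$, we build the graph $H_o$ and its coloring as in Section~\ref{sec:config}. If $H_o\ne G$, we compute the curve of Lemma~\ref{lem:handle}. If $H_o$ has at least two colors, we compute the curve of Lemma~\ref{lem:contract} with root $o$. By Lemmas~\ref{lem:handle} and~\ref{lem:colors}, all these curves are splitting. We return a shortest one. The total running time is polynomial.

Let $c$ be a shortest splitting cycle and let $o$ be a vertex that it visits. There are two cases.
\begin{enumerate}
\item \textbf{If $c$ uses an edge outside $H_o$}, then the curve of Lemma~\ref{lem:handle} has length at most $4|c|$.
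\item \textbf{If $c$ is a curve in $H_o$}, then it is admissible by Lemma~\ref{lem:colors}. In particular $H_o$ has at least two colors, and the curve of Lemma~\ref{lem:contract} has length at most $72|c|$.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}\label{sec:discussion}

The ratio $72$ is the product of a factor $8$ lost in the exchange argument and a factor $9$ lost in the rounding, and we have not tried to optimize either of them. We do not know whether the ratio $4$ suggested in~\cite{CCELW} can be reached in polynomial time, nor whether the problem has an approximation scheme. Our algorithm also relies on the ellipsoid method. A combinatorial way of finding the two colors to merge, such as the maximum adjacency orderings of~\cite{NI,SW}, would make it much faster.

Finally, we have no control over the topology of the two sides of the computed curve. The proof of Theorem~\ref{thm:pendant} replaces a set of colors by a smaller one, and this is allowed because every non-trivial bipartition of the colors is acceptable. Approximating a shortest curve that cuts off a subsurface of prescribed genus seems to need a different argument.

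\end{document}
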